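\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Attractors and chain classes for linear semiflows on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all chain classes of the projectivization of an injective, eventually compact linear semiflow over a chain transitive base. They are the finite-dimensional Selgrade bundles of Blumenthal and Latushkin and at most one further, explicit class. Without compactness, the classes are linearly ordered for every invertible norm-continuous semiflow over a given base if and only if that base has a single minimal set. We also establish the correspondence between attractors and exponential separations in arbitrary rank, with no assumption of separability, injectivity or norm continuity.
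\end{abstract}

\maketitle

\section{Introduction and statement of results}

Selgrade's theorem \cite{Sel} describes the recurrence of a linear flow on a finite-dimensional vector bundle over a chain transitive base. The chain classes of the projectivized flow are linearly ordered, and they are the projectivizations of subbundles which together span the bundle. Attractors of the projectivized flow correspond to exponentially separated splittings, so this decomposition is also the finest exponentially separated one; see \cite{SZ,CK}.

Blumenthal and Latushkin \cite{BL} carried part of this theory over to injective, norm-continuous semiflows on separable Banach spaces. They proved that asymptotically compact attractors correspond to exponential separations of finite rank, and that these attractors form an increasing sequence. Colonius \cite{Col} recently applied their theorems, under the same hypotheses, to control systems with delay. There are other criteria for an exponential separation of finite rank. Gaps between singular values are used in \cite{BM} and, without injectivity or continuity, in \cite{QTZ}. Invariant cones of finite rank are used in \cite{Ter,LW,Feng}.

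These results do not identify the chain recurrent set, which is the subject of Selgrade's theorem. They leave over an `essential' part of the bundle, possibly all of it, and \cite{BL} makes no assertion about recurrence there, even for compact operators. We settle the compact case, and we find which bases force Selgrade's linear order for noncompact flows. Before that, we extend the correspondence of \cite{BL} to arbitrary rank and remove its hypotheses on the space and the operators. The two questions posed in \cite{BL} are answered along the way.

Everything rests on one elementary estimate for finite orbit segments, Lemma \ref{lem:key}. The idea of working in the plane spanned by two vectors comes from \cite{SZ} and is also used in \cite{BL}. The finite-dimensional prototype of our estimate is the multicone criterion of Bochi and Gourmelon \cite{BG}. The use of chain-reachable sets as trapping regions is due to Conley \cite{Con}.

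\subsection{Statement of results}

\subsubsection*{Assumptions}
Let $\phi$ be a continuous flow on a compact metric space $(B,d_B)$, let $X$ be any real Banach space, and put $\Vc=B\times X$. A \emph{linear semiflow} is a family of bounded operators $\Phi^t_b$ on $X$, strongly continuous in $(t,b)\in[0,\infty)\times B$, with $\Phi^0_b=I$ and $\Phi_b^{t+s}=\Phi^t_{\phi^sb}\Phi^s_b$. By uniform boundedness, $(t,b,v)\mapsto\Phi^t_bv$ is continuous. The next two conditions hold throughout \cite{BL}; here they are imposed only where stated.
\begin{itemize}
\item[(Inj)] Every $\Phi^t_b$ is injective.
\item[(NC)] For each $t$, the map $b\mapsto\Phi_b^t$ is norm continuous.
\end{itemize}
We call $\Phi$ \emph{invertible} if every $\Phi^t_b$ is invertible. We call it \emph{eventually compact} if, for some $t_0>0$, every $\Phi^{t_0}_b$ is compact.

For unit vectors let $d_\P(\P v,\P w)=\min_\pm|v\pm w|$. Give $\P\Vc=B\times\P X$ the metric $d=\max\{d_B,d_\P\}$, and write $O_r(Y)$ for the open $r$-neighborhood of $Y$. Set
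\[
\psi^t(b,\P v)=(\phi^tb,\P\Phi^t_bv)\qquad\text{whenever }\Phi^t_bv\ne0 .
\]
We say that $\psi$ is \emph{defined on} $Y$ if every $\psi^t$ is. If moreover $\psi^tY=Y$ for all $t\geq0$, then $Y$ is \emph{invariant}. The set of limits of sequences $\psi^{t_n}y_n$ with $y_n\in Y$ and $t_n\to\infty$ is denoted by $\omega(Y)$.

A set $\Ac$ \emph{attracts} $Y$ if $\psi$ is defined on $Y$ and $\sup_{y\in Y}d(\psi^ty,\Ac)\to0$ as $t\to\infty$. It attracts $Y$ \emph{fiberwise} if this holds with $d(\cdot,\Ac)$ replaced by $\rho_\Ac(b,p):=d_\P(p,\Ac_b)$, where $\Ac_b$ is the fiber of $\Ac$ over $b$.

\begin{defn}
A \emph{fiberwise attractor} is an invariant set $\Ac$ with nonempty closed fibers which attracts $\{\rho_\Ac<r\}$ fiberwise for some $r>0$. An \emph{asymptotically compact attractor} is a nonempty compact invariant set $\Ac$ which attracts $O_r(\Ac)$ for some $r>0$.
\end{defn}

Under (Inj), the second notion is that of \cite[\S2.1]{BL}. Below, $m(S|_E)=\inf\{|Se|:e\in E,\ |e|=1\}$.

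\begin{defn}
An \emph{exponential separation} is a family of splittings $X=E_b\oplus F_b$, with $E_b\neq\{0\}$, such that:
\begin{itemize}
\item[(i)] the projections $\pi_b$ onto $E_b$ along $F_b$ are uniformly bounded;
\item[(ii)] $\Phi^t_b$ maps $E_b$ bijectively onto $E_{\phi^tb}$, and maps $F_b$ into $F_{\phi^tb}$;
\item[(iii)] for some $K,\gamma,T>0$ we have $|\Phi^t_b|_{F_b}|\le Ke^{-\gamma t}m(\Phi^t_b|_{E_b})$ for all $b\in B$ and $t\ge T$.
\end{itemize}
\end{defn}

\subsubsection*{Main results}
The first theorem requires nothing of $B$, $X$ or $\Phi$. Both $E_b$ and $F_b$ may be infinite-dimensional.

\begin{thmA}\label{thm:1}
Let $\Phi$ be a linear semiflow.
\begin{itemize}
\item[(a)] The map $(E,F)\mapsto\P E$ is a bijection from exponential separations onto fiberwise attractors. The complement of $\P F$ is the set of points attracted fiberwise by $\P E$.
\item[(b)] Under (NC), the map $b\mapsto\pi_b$ is norm continuous if and only if $\P E$ attracts $O_r(\P E)$ fiberwise for some $r>0$.
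\end{itemize}
\end{thmA}

In particular, the fibers of a fiberwise attractor are complemented subspaces. The word `fiberwise' cannot be dropped in infinite rank, even over a chain transitive base (Example \ref{ex:loop}). For compact attractors it can, and we obtain both main theorems of \cite{BL} without separability, (Inj) or (NC).

\begin{thmA}\label{thm:2}
Let $\Phi$ be a linear semiflow over a chain transitive base.
\begin{itemize}
\item[(a)] The asymptotically compact attractors are exactly the sets $\P E$, where $(E,F)$ is an exponential separation whose projections $\pi_b$ are strongly continuous and of constant finite rank. Under (NC), these projections are norm continuous.
\item[(b)] These attractors form a sequence $\Ac_1\subsetneq\Ac_2\subsetneq\cdots$ of length $N\in\{0,1,\dots,\infty\}$.
\end{itemize}
\end{thmA}

Following \cite{BL}, write $\Vc=\Vc_i^+\oplus\Vc_i^-$ for the splitting of $\Ac_i$, and put
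\[
\Vc_0^-=\Vc,\qquad \Vc_i=\Vc_i^+\cap\Vc_{i-1}^-,\qquad \Mc_i=\P\Vc_i,\qquad \Vc^-=\bigcap_{i\geq0}\Vc_i^- .
\]
The $\Vc_i$ make up the discrete Selgrade decomposition, and $\Vc^-$ is the essential part of the bundle.

Assume now (Inj), so that $\psi$ is a semiflow on all of $\P\Vc$. Let $\Omega(x)$ be the set of points reachable from $x$ by an $(\e,T)$-chain for all $\e,T>0$ (see \S\ref{ss:chains}). If $x\in\Omega(x)$, its \emph{chain class} is $\{y\in\Omega(x):x\in\Omega(y)\}$. Classes are partially ordered by setting $\Mc\preceq\Mc'$ when $\Mc'\subset\Omega(x)$ for $x\in\Mc$.

For an operator $S$, let $c_\infty(S)$ be the infimum of $|S|_H|$ over closed subspaces $H$ of finite codimension. This is the limit of the Gelfand numbers of $S$, and it vanishes when $S$ is compact. Let $\Gc$ be the set of limits of sequences $\psi^{t_n}(b_n,\P v_n)$ such that $|v_n|=1$, $t_n\to\infty$ and
\begin{equation}\label{eq:G}
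c_\infty(\Phi^{t_n}_{b_n})\le e^{o(t_n)}\,|\Phi^{t_n}_{b_n}v_n| .
\end{equation}
Thus $\Gc$ collects the directions reached by growth at no less than the essential rate.

\begin{thmA}\label{thm:3}
Let $\Phi$ be a linear semiflow over a chain transitive base, satisfying (Inj).
\begin{itemize}
\item[(a)] If $x\in\P\Vc_{i-1}^-\setminus\P\Vc_i^-$, then $\Omega(x)=\Ac_i$. The chain classes not contained in $\P\Vc^-$ are exactly the $\Mc_i$.
\item[(b)] If $x\in\P\Vc^-$, then $\Omega(x)\supset\Gc$. Hence all points of $\P\Vc^-\cap\Gc$ belong to one chain class.
\item[(c)] If $\Phi$ is eventually compact, then $\Omega(x)=\omega(\P\Vc)$ for every $x\in\P\Vc^-$. The chain classes are then exactly the $\Mc_i$ and, if it is nonempty,
\[
\Mc_\infty:=\P\Vc^-\cap\omega(\P\Vc).
\]
They are ordered by $\Mc_\infty\prec\cdots\prec\Mc_2\prec\Mc_1$. If every $\Phi^t_b$ also has dense range, then $\Mc_\infty=\P\Vc^-$.
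\end{itemize}
\end{thmA}

It is asked in \cite{BL} whether a semiflow of compact operators with $N=0$ can have chain recurrent points. In fact all points can be chain recurrent.

\begin{ex}
Let $B$ be a point and $X=L^2(0,1)$. The Riemann--Liouville operators
\[
\Phi^tv(y)=\frac1{\Gamma(t)}\int_0^y(y-s)^{t-1}v(s)\,ds
\]
form a strongly continuous semigroup \cite[\S23.16]{HP} and are compact for $t>0$. Since $\Phi^1$ is the Volterra operator, the semigroup law shows that they are injective with dense range. Being injective and quasinilpotent, $\Phi^1$ has no nonzero finite-dimensional invariant subspace. So $N=0$, and by Theorem \ref{thm:3} the whole of $\P X$ is one chain class.
\end{ex}

Without compactness, $\P\Vc^-$ may contain many classes. Whether they must be linearly ordered depends on the base, and chain transitivity is not the right condition.

\begin{thmA}\label{thm:4}
Let $\Phi$ be a linear semiflow satisfying (Inj) and (NC).
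\begin{itemize}
\item[(a)] If $\Mc,\Mc'$ are chain classes with $\Mc\not\preceq\Mc'$, there are $K,\gamma,T>0$ such that $|\Phi^t_bf|\le Ke^{-\gamma t}|\Phi^t_bu|$ for all $t\ge T$ and all unit vectors with $(b,\P u)\in\Mc$, $(b,\P f)\in\Mc'$. If $\Phi$ is invertible, each fiber of a chain class is the projectivization of a closed subspace.
\item[(b)] The chain classes are linearly ordered if $B$ is minimal, or if $\Phi$ is invertible and $B$ contains only one minimal set.
\end{itemize}
Conversely, every base with two minimal sets carries an invertible linear semiflow on a separable Hilbert space which satisfies (NC) and has two incomparable chain classes.
\end{thmA}

We do not decide the order for noninvertible, noncompact semiflows over a nonminimal base with one minimal set.

The other question of \cite{BL} concerns attractors in the sense of Hurley \cite{Hur}. These are the sets $\omega(U)$, where $U$ is open and contains the closure of $\bigcup_{t\ge T}\psi^tU$ for some $T$. The question is whether, for compact operators, a compact attractor of this kind can fail to be asymptotically compact. It can, but for only one reason.

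\begin{prop}\label{prop:hurley}
Let $\Phi$ be eventually compact and satisfy (Inj) and (NC). A nonempty compact Hurley attractor is asymptotically compact if and only if it is invariant. Invariance can fail, even when $B$ is a point and $\Phi^t$ is compact for all $t>0$.
\end{prop}

\subsubsection*{Plan for the paper}
The basic estimate is proved in \S\ref{s:trap}, Theorem \ref{thm:1} in \S\ref{s:split}, and Theorem \ref{thm:2} in \S\ref{s:rank}. Theorems \ref{thm:3} and \ref{thm:4} are proved in \S\ref{s:chain}. Example \ref{ex:loop} and the proof of Proposition \ref{prop:hurley} are in \S\ref{s:ex}.

\section{Trapping regions for linear semiflows}\label{s:trap}

\subsubsection*{Notation}
For $U\subset\P\Vc$ and $v\in X$, we write $v\in U_b$ to mean that $v\ne0$ and $(b,\P v)\in U$. In particular $0\notin U_b$. Base points are omitted when they are clear. For nonzero $u,w$, a unit vector $v$ and a nonzero subspace $E$, we have
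\[
d_\P(\P u,\P w)\le 2|u-w|/|u|,\qquad \dist(v,E)\le d_\P(\P v,\P E)\le2\dist(v,E).
\]

\subsection{Deep vectors and the separation estimate}

\begin{defn}
Let $\psi$ be defined on a nonempty set $U\subset\P\Vc$. We call $U$ a \emph{trapping region} if there are $\e,T>0$ such that $y\in U$ whenever $x\in U$, $t\ge T$ and $d(y,\psi^tx)<\e$. We call $U$ a \emph{fiberwise trapping region} if this is required only of points $y$ in the fiber of $\psi^tx$.
\end{defn}

Let $U$ be a fiberwise trapping region, and put $\delta=\min\{\e/5,1/2\}$. Call $u$ \emph{deep} in $U_b$ if $u+z\in U_b$ whenever $|z|\le\delta|u|$. If $u\in U_b$ and $t\ge T$, then $\Phi^t_bu$ is deep. If $u$ is deep and $f\notin U_b$, then $|u\pm f|>\delta|u|$. Hence, for either sign,
\begin{equation}\label{eq:angle}
|u|\le\delta^{-1}|u\pm f|,\qquad |f|\le2\delta^{-1}|u\pm f| .
\end{equation}

\begin{lem}\label{lem:key}
There are $K,\gamma>0$, depending only on $\e$ and $T$, with the following property. If $u$ is deep in $U_b$, $t\ge T$ and $\Phi^t_bf\notin U_{\phi^tb}$, then
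\[
|\Phi^t_bf|\le Ke^{-\gamma t}\,\frac{|\Phi^t_bu|}{|u|}\,|f| .
\]
\end{lem}

\begin{proof}
We may assume $\Phi^t_bf\ne0$. Let $n=\lfloor t/T\rfloor$, and for $0\le k\le n$ let $u_k,f_k$ be the images of $u,f$ at time $kt/n$. Each step has length at least $T$, so every $u_k$ is deep and no $f_k$ lies in $U$. Put $\lambda=1+\delta^2/2$ and $\sigma_k=\lambda^k\delta|u|/|f|$.

We claim that $u_k+\sigma_kf_k\in U$ for all $k$. For $k=0$ this holds because $u$ is deep. If it holds for some $k<n$, then $z_{k+1}:=u_{k+1}+\sigma_kf_{k+1}$ is deep. Applying \eqref{eq:angle} to $u_{k+1}$ and $\sigma_kf_{k+1}$ gives
\[
(\sigma_{k+1}-\sigma_k)|f_{k+1}|=\tfrac12\delta^2\sigma_k|f_{k+1}|\le\delta|z_{k+1}| ,
\]
which proves the claim for $k+1$.

Now apply \eqref{eq:angle} to the deep vector $z_n$ and to $\sigma_{n-1}f_n$, whose difference is $u_n$. We get $\sigma_{n-1}|f_n|\le2\delta^{-1}|u_n|$. Since $n-1\ge t/T-2$, the lemma holds with $K=2\lambda^2/\delta^2$ and $\gamma=T^{-1}\log\lambda$.
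\end{proof}

\subsection{The subspaces of a trapping region}

Let $E_b(U)$ consist of $0$ and of those $v$ for which there are $v_n\in U_{\phi^{-nT}b}$, $n\geq0$, with $v_0=v$ and $\Phi^Tv_{n+1}=v_n$. Let
\[
F_b(U)=\{f\in X:\Phi^t_bf\notin U\text{ for all }t\ge0\}.
\]

\begin{lem}\label{lem:linear}
Both $E_b(U)$ and $F_b(U)$ are linear subspaces. If $U$ has open fibers, then $F_b(U)$ is closed.
\end{lem}

\begin{proof}
Only closure under addition needs proof. Let $v,v'\in E_b(U)$ be nonzero, with sequences $v_n,v_n'$ as above. All these vectors are deep. Put $w_n=v_n+v_n'$. We may assume $w_0\neq0$, so that every $w_n$ is nonzero. Suppose $w_j\notin U$ for some $j$. For $n>j$, Lemma \ref{lem:key} with $u=v_n$ and $f=w_n$ gives
\[
|v_n|\le Ke^{-\gamma(n-j)T}\frac{|v_j|}{|w_j|}\,|w_n| ,
\]
and similarly for $v_n'$. For large $n$ this contradicts $|w_n|\le|v_n|+|v_n'|$. So $w_0\in E_b(U)$.

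Next let $f,f'\in F_b(U)$, and suppose the orbit of $u=f+f'$ enters $U$. Moving forward in time, we may assume that $u$ is deep. By Lemma \ref{lem:key}, $|\Phi^tf|+|\Phi^tf'|=o(|\Phi^tu|)$ as $t\to\infty$. This is impossible, since $\Phi^tu\ne0$.
\end{proof}

\subsection{Chains}\label{ss:chains}

Assume (Inj). An \emph{$(\e,T)$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, $n\ge1$, with times $t_j\ge T$ such that $d(\psi^{t_j}x_j,x_{j+1})<\e$. Chains for $\phi$ are defined in the same way, and $B$ is \emph{chain transitive} if there are such chains between any two of its points for all $\e,T$.

Let $\Omega(x;\e,T)$ be the set of endpoints of $(\e,T)$-chains from $x$. It is an open trapping region with constants $\e,T$, and it contains $\psi^Tx$. Enlarging the last jump of a chain shows that
\begin{equation}\label{eq:nbhd}
O_{\e/2}\big(\Omega(x;\e/2,T)\big)\subset\Omega(x;\e,T),\qquad\text{hence}\qquad \Omega(x)=\bigcap_{\e,T}\overline{\Omega(x;\e,T)} .
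\end{equation}

Chain classes are forward invariant. Indeed, let $x\in\Omega(x)$ and $t\geq0$. Shortening the first segment of a chain from $x$ to $x$ gives $x\in\Omega(\psi^tx)$. Lengthening the last segment, and using continuity of $\psi^t$ at $x$, gives $\psi^tx\in\Omega(x)$. If $\Phi$ is invertible and (NC) holds, then $\psi^t$ is a homeomorphism, and the same argument for its inverse shows that chain classes are invariant.

\section{Fiberwise attractors and splittings}\label{s:split}

In this section we prove Theorem \ref{thm:1}. Part (a) occupies \S\S\ref{ss:easy}--\ref{ss:hard}, and part (b) is in \S\ref{ss:cont}.

\subsection{From splittings to attractors}\label{ss:easy}

Let $(E,F)$ be an exponential separation, and let $C$ bound all $|\pi_b|$ and $|I-\pi_b|$. The set $\Ac=\P E$ is invariant and has nonempty closed fibers. If $\pi_bv\ne0$, then $\Phi_b^tv\neq0$ for all $t$, and
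\[
\rho_\Ac(\psi^t(b,\P v))\le2Ke^{-\gamma t}\,|v-\pi_bv|/|\pi_bv|\qquad(t\ge T).
\]
So $\Ac$ attracts fiberwise each point outside $\P F$, and also the whole set
\begin{equation}\label{eq:cone}
\Kc=\{(b,\P v):|v-\pi_bv|<|\pi_bv|\}.
\end{equation}
For unit vectors we have $|v-\pi_bv|\le C\rho_\Ac(b,\P v)$. Hence $\Kc\supset\{\rho_\Ac<1/(2C)\}$, and $\Ac$ is a fiberwise attractor. The same inequality gives $\rho_\Ac\ge1/C$ on $\P F$, so no point of $\P F$ is attracted fiberwise. In particular $\Ac$ determines $F$.

\subsection{From attractors to splittings}\label{ss:hard}

Let $\Ac$ be a fiberwise attractor, and choose $r\le1/2$ so that it attracts $U=\{\rho_\Ac<r\}$ fiberwise. Then $U$ is a fiberwise trapping region with open fibers. Put $E_b=E_b(U)$ and $F_b=F_b(U)$.

Invariance gives $\Ac_b\subset\P E_b$. Attraction and closedness of $\Ac_b$ give the reverse inclusion. By Lemma \ref{lem:linear}, $E_b$ and $F_b$ are therefore closed subspaces. They meet only in $0$, they satisfy condition (ii) in the definition of exponential separation, and the nonzero vectors of $E_b$ are deep. Lemma \ref{lem:key} gives (iii). Once we know that $E_b+F_b=X$, the bound $|\pi_b|\le\delta^{-1}$ follows from \eqref{eq:angle}.

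Fix $v\in X$. For $n\ge1$, the coset
\[
\Phi^{nT}_b(v+E_b)=\Phi^{nT}_bv+E_{\phi^{nT}b}
\]
contains a vector $w$, possibly zero, with $|w|\le2\dist(w,E_{\phi^{nT}b})$. Since $r\le1/2$, this vector is not in $U$. So we can choose $f_n\in v+E_b$ with $\Phi^{nT}f_n\notin U$. Then $\Phi^{kT}f_n\notin U$ for $0\le k\le n$. As $v-f_n$ is zero or deep, \eqref{eq:angle} gives $|f_n|\le2\delta^{-1}|v|$.

The vector $g=f_{n+1}-f_n$ lies in $E_b$. If it is nonzero, then Lemma \ref{lem:key} with $u=g$ yields
\[
0<|\Phi^{nT}g|\le|\Phi^{nT}f_n|+|\Phi^{nT}f_{n+1}|\le Ke^{-\gamma nT}\,\frac{|\Phi^{nT}g|}{|g|}\cdot4\delta^{-1}|v| .
\]
Thus $|f_{n+1}-f_n|\le4K\delta^{-1}e^{-\gamma nT}|v|$, and $f_n$ converges to some $f\in v+E_b$. The fibers of $U$ are open, so $\Phi^{kT}f\notin U$ for every $k$. By the trapping property, $f\in F_b$. This proves part (a).

\subsection{Continuity of the projections}\label{ss:cont}

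If $\pi_b$ is norm continuous, then it is uniformly continuous, and $\Kc$ contains $O_r(\Ac)$ for small $r$.

Conversely, assume (NC), let $U=O_r(\Ac)$, and suppose that $\eta(t):=\sup_{x\in U}\rho_\Ac(\psi^tx)\to0$. Then $U$ is a fiberwise trapping region with $\e=r/2$, and it is disjoint from $\P F$. The nonzero vectors of $E_b$ are deep in $U_{b'}$ whenever $d_B(b,b')<r$.

Fix $b$ and $t\geq T$, and write $P=\pi_b$, $Q=\pi_{b'}$. The terms $o(1)$ below refer to $b'\to b$; by (NC) they are uniform over the unit vectors involved. By the open mapping theorem, $m(\Phi^t_c|_{E_c})>0$ for every $c\in B$.

Let $\mu=m(\Phi^t_b|_{E_b})$, and choose a unit vector $u\in E_b$ with $|\Phi^t_bu|\le2\mu$. For unit $f\in F_{b'}$, Lemma \ref{lem:key} over $b'$ gives
\[
\mu|Pf|\le|\pi_{\phi^tb}\Phi^t_bf|\le C|\Phi^t_{b'}f|+o(1)\le CKe^{-\gamma t}|\Phi^t_{b'}u|+o(1)\le2CKe^{-\gamma t}\mu+o(1).
\]
Since $t$ is arbitrary, $|P(I-Q)|\to0$.

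Next put $c=\phi^{-t}b$ and $c'=\phi^{-t}b'$. Each unit $v\in E_b$ equals $\Phi^t_cw$ for some $w\in E_c$ with $|w|\le1/m(\Phi^t_c|_{E_c})$. For $b'$ near $b$ we have $w\in U_{c'}$, and $\Phi^t_{c'}w=v+o(1)$. So $|(I-Q)v|\le C\eta(t)+o(1)$. Since $t$ is arbitrary, $|(I-Q)P|\to0$.

Finally, \eqref{eq:angle} over $b$ gives $|Pv|\ge\delta|v|$ for $v\in E_{b'}$. Therefore
\[
\delta|Q(I-P)|\le|PQ(I-P)|=|P(I-Q)(I-P)|\to0 .
\]
Hence $Q-P=Q(I-P)-(I-Q)P$ tends to zero in norm. This completes the proof of Theorem \ref{thm:1}. \qed

\section{Trapping regions of finite rank}\label{s:rank}

Throughout this section $B$ is chain transitive.

\subsection{Rank}
Let $U$ be a trapping region. Let $k(b)$ be the supremum of the dimensions of the finite-dimensional subspaces $L$ with $L\setminus\{0\}\subset U_b$. For such $L$ and $t\ge T$, the space $\Phi^t_bL$ has the same dimension as $L$, and its nonzero vectors are deep in $U_{b'}$ whenever $d_B(b',\phi^tb)<\e$. So $k$ cannot decrease along an $(\e,T)$-chain in $B$, and it is therefore constant. We call its value the \emph{rank} of $U$.

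\begin{lem}\label{lem:finite}
If $Y\subset\P\Vc$ is compact, then every trapping region $U\subset O_{1/4}(Y)$ has finite rank.
\end{lem}

\begin{proof}
There are unit vectors $v_1,\dots,v_n$ such that every unit vector of $U$ is within $1/2$ of some $\pm v_j$. Choose functionals $\ell_j$ with $|\ell_j|=\ell_j(v_j)=1$. Then $\bigcap_j\ker\ell_j$ misses every $U_b$, so the rank is at most $n$.
\end{proof}

The next result goes in the other direction. Compactness is part of its conclusion.

\begin{prop}\label{prop:rank}
Let $U$ be a trapping region of finite rank $k$. Then $U$ contains an asymptotically compact attractor $\Ac$ which attracts $U$ fiberwise. Moreover $\Ac=\P E$ for an exponential separation $(E,F)$ whose projections have rank $k$ and are strongly continuous. Under (NC) they are norm continuous.
\end{prop}

\begin{proof}
Call a $k$-dimensional subspace \emph{deep at $b$} if its nonzero vectors are deep in $U_b$. By the discussion of rank, for each $b$ there is a single subspace which is deep at all points near $b$.

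\emph{Step 1: contraction.} Put $K'=2K/\delta$. We claim that if $L$ is deep at $b$, $u$ is deep in $U_b$, and $t\ge T$, then
\begin{equation}\label{eq:contract}
\dist(\Phi^t_bu,\Phi^t_bL)\le K'e^{-\gamma t}|\Phi^t_bu| .
\end{equation}
We may assume $\Phi^tu\notin\Phi^tL$. Then $\Phi^tL+\R\Phi^tu$ has dimension $k+1$, so it contains a nonzero vector outside $U$. This vector is not in $\Phi^tL$, so after scaling it equals $\Phi^tf$ with $f=u-l$ and $l\in L$. We have $f\notin U_b$, hence $l\ne0$. Applying \eqref{eq:angle} to $l$ and $f$ gives $|f|\le2\delta^{-1}|u|$. Now \eqref{eq:contract} follows from Lemma \ref{lem:key}.

\emph{Step 2: the attractor.} The Hausdorff distance between unit spheres is a complete metric on the $k$-dimensional subspaces of $X$ \cite[IV.2]{Kato}. For $t\ge T$ let
\[
\Lc^t_b=\{\Phi^t_{\phi^{-t}b}L: L\text{ is deep at }\phi^{-t}b\}.
\]
By \eqref{eq:contract}, this family has diameter at most $2K'e^{-\gamma t}$. Also $\Lc^s_b\subset\Lc^t_b$ for $s\ge t+T$. So the families converge to a $k$-dimensional space $E_b$, which lies within $2K'e^{-\gamma t}$ of every member of $\Lc^t_b$.

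The members of $\Lc_b^t$ are deep, so $E_b\setminus\{0\}\subset U_b$. In particular $\Phi^s_b$ is injective on $E_b$. Passing to the limit in $\Phi^s_b\Lc^t_b=\Lc^{t+s}_{\phi^sb}$ gives $\Phi^s_bE_b=E_{\phi^sb}$.

To see that $E$ is continuous, fix $b$ and $t$, and choose $L$ deep at all points near $\phi^{-t}b$. Strong continuity gives $\Phi^t_{\phi^{-t}b'}L\to\Phi^t_{\phi^{-t}b}L$ as $b'\to b$. So the upper limit of the distance from $E_{b'}$ to $E_b$ is at most $4K'e^{-\gamma t}$, and $t$ is arbitrary.

Thus $\Ac=\P E$ is compact and invariant. Applying \eqref{eq:contract} to the deep vectors $\Phi^Tu$, $u\in U$, shows that $\Ac$ attracts $U$ fiberwise. Finally $O_\e(\Ac)=O_\e(\psi^T\Ac)\subset U$. So $\Ac$ is both an asymptotically compact attractor and a fiberwise attractor. Theorem \ref{thm:1} supplies $F$, and norm continuity under (NC).

\emph{Step 3: strong continuity.} Let $b'\to b$, and let $C$ be as in \S\ref{ss:easy}. For $v\in E_b$ we have $|v-\pi_{b'}v|\le C\dist(v,E_{b'})\to0$. For $f\in F_b$ we have
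\[
m(\Phi^t_{b'}|_{E_{b'}})\,|\pi_{b'}f|\le C|\Phi^t_{b'}f| .
\]
The first factor tends to $m(\Phi^t_b|_{E_b})>0$, because $E$ is continuous and finite-dimensional. Hence $\limsup|\pi_{b'}f|\le C|\Phi^t_bf|/m(\Phi^t_b|_{E_b})$, and the right side tends to zero as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Let $\Ac$ be an asymptotically compact attractor, attracting $U=O_r(\Ac)$ with $r\le1/4$. Then $U$ is a trapping region, of finite rank by Lemma \ref{lem:finite}. Both $\Ac$ and the attractor of Proposition \ref{prop:rank} are closed invariant subsets of $U$ which attract $U$. So they coincide.

Conversely, let $(E,F)$ be an exponential separation with strongly continuous projections of constant finite rank. Applying $\pi_{b'}$ to a basis of $E_b$ gives a continuous frame for $E$ near $b$. So $\P E$ is compact. The set $\Kc$ of \eqref{eq:cone} is an open neighborhood of $\P E$ and is attracted by it. This proves (a).

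The union of two asymptotically compact attractors $\P E$ and $\P E'$ is again one. By (a), $E_b\cup E_b'$ is a subspace, so one of $E_b,E_b'$ contains the other. If $\dim E\le\dim E'$, it follows that $E_b\subset E_b'$ for all $b$. Listing the attractors by rank proves (b). \qed

\medskip
By the last assertion of Theorem \ref{thm:1}(a), the bundles $\Vc_i^-$ decrease with $i$. Since $\Vc_{i-1}^+\subset\Vc_i^+$, we also have $\Vc_i^+=\Vc_1\oplus\dots\oplus\Vc_i$.

\section{Completing the proofs of Theorems \ref{thm:3} and \ref{thm:4}}\label{s:chain}

\subsection{Proof of Theorem \ref{thm:3}}

Parts (a) and (b) correspond to the trapping region $\Omega(x;\e,T)$ having finite or infinite rank.

(a) Let $x\in\P\Vc^-_{i-1}\setminus\P\Vc_i^-$. For some $r\le1/4$, the set $\Ac_i$ attracts $O_r(\Ac_i)\cup\{x\}$. Let $\e<r/2$, and let $T$ be so large that $\psi^t$ maps this set into $O_\e(\Ac_i)$ for all $t\geq T$. By induction along a chain,
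\[
U:=\Omega(x;\e,T)\subset O_{2\e}(\Ac_i).
\]
By Lemma \ref{lem:finite} and Proposition \ref{prop:rank}, $U$ contains some $\Ac_j$ which attracts it fiberwise. Since $\psi^Tx\in U$, we have $x\notin\P\Vc_j^-$. So $j\ge i$, and $\Ac_i\subset U$. As $\e$ may be arbitrarily small and $T$ arbitrarily large, $\Omega(x)=\Ac_i$.

Such a point $x$ is therefore chain recurrent exactly when it lies in $\Ac_i\cap\P\Vc_{i-1}^-=\Mc_i$, and any two points of $\Mc_i$ reach each other. If $y\in\Ac_i\setminus\Mc_i$, then $\Omega(y)=\Ac_j$ for some $j<i$, and this set misses $\Mc_i$. Hence $\Mc_i$ is a chain class.

(b) Let $x\in\P\Vc^-$ and $U=\Omega(x;\e,T)$, with $\e,T$ arbitrary. If $U$ had finite rank, some $\Ac_j$ would attract $x$ fiberwise, contrary to $x\in\P\Vc_j^-$. So $U$ has infinite rank. Over each $b$ there are then subspaces of arbitrarily large dimension whose nonzero vectors are deep. In particular, every subspace $H$ of finite codimension contains a deep vector. Using this vector in Lemma \ref{lem:key}, and taking the infimum over $H$, we obtain
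\[
|\Phi^t_bf|\le Ke^{-\gamma t}c_\infty(\Phi^t_b)\,|f|\qquad\text{whenever }t\ge T\text{ and }\Phi^t_bf\notin U .
\]
Consequently a sequence $\psi^{t_n}(b_n,\P v_n)$ satisfying \eqref{eq:G} lies in $U$ for large $n$. Thus $\Gc\subset\overline U$, and \eqref{eq:nbhd} gives $\Gc\subset\Omega(x)$.

(c) If $\Phi$ is eventually compact, then $c_\infty(\Phi^t_b)=0$ for $t\geq t_0$, so $\Gc=\omega(\P\Vc)$. Looking at the last segment of a chain shows that $\Omega(x)\subset\omega(\P\Vc)$ for every $x$. With (b), this gives equality for $x\in\P\Vc^-$. The list of classes and their order follow, since $\Ac_i\subset\omega(\P\Vc)$. If all ranges are dense, then $\omega(\P\Vc)=\P\Vc$. \qed

\subsection{Proof of Theorem \ref{thm:4}(a) and (b)}

Suppose $\Mc\not\preceq\Mc'$, and fix $x\in\Mc$. For small $\e$ and large $T$, the set $U=\Omega(x;\e,T)$ omits a point of $\Mc'$. By concatenation of chains, it then omits all of $\Mc'$. By \eqref{eq:nbhd}, it contains $O_{\e/2}(\Mc)$. Since $\Mc'$ is forward invariant, Lemma \ref{lem:key} gives, for unit vectors $u,f$ and $t\geq T$,
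\begin{equation}\label{eq:dom}
|\Phi^t_{c'}f|\le Ke^{-\gamma t}|\Phi^t_{c'}u|\qquad\text{if }(c,\P u)\in\Mc,\ (c',\P f)\in\Mc',\ d_B(c,c')<\e/2 .
\end{equation}
The case $c=c'$ is the first assertion of (a).

Let $\Phi$ be invertible, so that every chain class $\Mc$ is invariant. Fix $x\in\Mc$. Let $w\ne0$ lie in the closed span of the vectors of $\Mc_b$, and put $y=(b,\P w)$. For $U=\Omega(x;\e,T)$, these vectors lie in the subspace $E_b(U)$, so $y\in\overline U$. Hence $y\in\Omega(x)$.

Now take $U=\Omega(y;\e,T)$. If $U$ missed $\Mc$, these vectors would lie in the closed subspace $F_b(U)$, and so would $w$. But $\psi^Ty\in U$. Hence $U$ meets $\Mc$, and so it contains $x$. Therefore $y\in\Mc$, which proves (a).

For (b), suppose that $\Mc$ and $\Mc'$ are incomparable. Their projections to $B$ are forward invariant, so the closure of each contains the unique minimal set $Z$. Choose $b\in Z$ and unit vectors $u_n,u_n'$ with
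\[
(c_n,\P u_n)\in\Mc,\qquad (c_n',\P u_n')\in\Mc',\qquad c_n,c_n'\to b .
\]
If $B$ is minimal, take the first sequence to be constant. Apply \eqref{eq:dom} in both directions. For a fixed large $t$ and all large $n$,
\[
|\Phi^t_{c_n}u_n|\le\tfrac12|\Phi^t_{c_n}u_n'|,\qquad|\Phi^t_{c_n'}u_n'|\le\tfrac12|\Phi^t_{c_n'}u_n| .
\]
By (NC), $|\Phi^t_bu_n|\le\frac14|\Phi^t_bu_n|+o(1)$, so $\Phi^t_bu_n\to0$. This is impossible if $\Phi^t_b$ is invertible. By (Inj), it is also impossible if $u_n$ is constant. \qed

\subsection{Bases with two minimal sets}

It remains to prove the converse statement in Theorem \ref{thm:4}. Let $Z_1,Z_2$ be distinct minimal sets, at distance $D>0$, and let $\kappa(b)=\min\{1/2,\,d_B(b,Z_1\cup Z_2)\}$. On $L^2(\R)$ consider the strongly continuous group
\[
(S^tv)(y)=e^{|y|-|y-t|}\,v(y-t).
\]
It is a continuous-time version of the expansive weighted shifts of \cite{EH}. Let $g$ be the indicator function of $[0,1]$. On the Hilbert space $X=\R\oplus L^2(\R)$ define
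\[
\Phi^t_b(a,v)=\Big(a,\ S^tv+a\int_0^t\kappa(\phi^sb)\,S^{t-s}g\,ds\Big).
\]
This linear semiflow is invertible and satisfies (NC). Let $p=\P(1,0)$. Each $Z_i\times\{p\}$ is a minimal set of $\psi$, so it lies in a chain class. We show that for small $\e$ there is no $(\e,1)$-chain from $Z_1\times\{p\}$ to $Z_2\times\{p\}$. By symmetry, the two classes are then incomparable.

\emph{Step 1: such a chain stays in a bounded part of the chart $a=1$.} Let $v_\pm$ be the restrictions of $v$ to the two half-lines. If $(a,w)=\Phi^t_b(a,v)$, then
\[
|w_-|\le e^{-t}|v_-|,\qquad |w_+|\ge e^t\big(|v_+|-|a|/2\big).
\]
Consider the sets
\[
W=\{|v_+|>\max(|a|,|v_-|)\}\ \subset\ W'=\{\max(|a|,|v_+|)>|v_-|\}.
\]
On $W'\setminus W$ we have $|v_\pm|\le|a|$. It follows that, for $t\ge1$, the defining inequality of each set holds on its image under $\psi^t$ with an extra factor $e/2>1$. So both are trapping regions with $T=1$.

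The endpoints of the chain lie in $W'\setminus W$. For small $\e$, all its points must therefore lie there, and they have the form $(b,\P(1,v))$ with $|v|\le\sqrt2$. Joining the orbit segments gives a piecewise continuous path $\tau\mapsto(b(\tau),v(\tau))$, with $v=0$ at both ends. Its jumps occur at least one time unit apart. Each changes $v$ by at most $C\e$, where $C$ is an absolute constant.

\emph{Step 2: an almost monotone quantity.} Choose $\theta\in(0,1/2)$ such that $d_B(\phi^sb,b)<D/6$ for all $b$ and $|s|\le\theta$. Let $\e<D/6$. At some time on some segment, $d_B(b(\tau),Z_1)$ is within $\e$ of $D/2$. That segment then contains an interval $[\tau_0,\tau_0+\theta]$ on which $\kappa(b(\tau))\ge\kappa_0:=\min\{1/2,D/6\}$.

Define $\ell_s(v)=\int_s^{s+1}e^{-|y|}v(y)\,dy$. Then $\ell_{s+t}(S^tv)=\ell_s(v)$ and $|\ell_s|\le e^{1-|s|}$. Put $q(\tau)=\ell_{\tau-\tau_0}(v(\tau))$. Along each segment,
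\[
q'(\tau)=\kappa(b(\tau))\,\ell_{\tau-\tau_0}(g)\ge0 ,
\]
and $q'\ge\kappa_0/(2e)$ on $[\tau_0,\tau_0+\theta]$. The jumps change $q$ by at most $2C\e\sum_{j\ge0}e^{1-j}$ in total. Since $q$ vanishes at both ends,
\[
\kappa_0\theta/(2e)\le2C\e\sum_{j\ge0}e^{1-j}.
\]
This fails for small $\e$, which completes the proof of Theorem \ref{thm:4}. \qed

\section{Attractors which do not come from splittings}\label{s:ex}

\subsection{Attraction which is not fiberwise}

\begin{ex}\label{ex:loop}
We construct a closed invariant set $\Ac$, over a chain transitive base, which attracts some $O_r(\Ac)$ but does not come from an exponential separation.

Let $B$ be the circle $\R\cup\{\infty\}$ with $\phi^tb=b+t$. Write $X=\ell^2(\mathbb Z)=X_+\oplus X_-$, where $X_+$ is spanned by the $e_n$ with $n\ge1$ and $X_-$ by the others. Let $\Lambda=\pm I$ on $X_\pm$, and let $Se_n=e_{n+1}$. Multiplication of Fourier series by $e^{is\xi}$, $|\xi|<\pi$, gives a norm-continuous path of real orthogonal operators $R(s)$, $0\leq s\leq1$, from $I$ to $S$. Extend it by $R(s)=e^{s\Lambda}$ for $s\le0$ and $R(s)=e^{(s-1)\Lambda}S$ for $s\ge1$. Put
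\[
\Phi^t_b=R(b+t)R(b)^{-1},\quad \Phi^t_\infty=e^{t\Lambda},\qquad E_b=R(b)X_+,\quad E_\infty=X_+ .
\]
This semiflow is invertible and satisfies (NC). We have $E_b=X_+$ for $b\le0$ and $E_b=SX_+\subsetneq X_+$ for $b\ge1$. So $\Ac=\P E$ is closed and invariant.

For small $r$, every point of $O_r(\Ac)$ enters the set $\{(b,\P v):b\notin(0,1),\ |v_-|\le|v_+|\}$ within time one. Take a point of this set, and let $t\ge2$.
\begin{itemize}
\item If $b\le-t/2$, then $\Phi^t_bv_+\in E_{b+t}$ and $|\Phi^t_bv_-|\le e^{-t}|\Phi^t_bv_+|$. The factor $e^{-t}$ is gained by time $t/2$, and vectors of $E$ always grow at the maximal rate.
\item Otherwise $\phi^tb\in(t/2,\infty]$. Since $S$ does not increase $|v_-|/|v_+|$, this ratio is at most $e^{-2(t-1)}$ at time $t$. So the image is close to $\{\infty\}\times\P X_+$ for large $t$.
\end{itemize}
Hence $\Ac$ attracts $O_r(\Ac)$. But an exponential separation $(E,F)$ would have $F_1\subset X_-$, because $\Phi_1^t=e^{t\Lambda}$. Then $E_1+F_1\ne X$.
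\end{ex}

\subsection{Proof of Proposition \ref{prop:hurley}}

Invariance is necessary by definition. Suppose that $\Ac=\omega(U)$ is nonempty, compact and invariant. Choose $r$ such that $O_r(\Ac)\subset U$ and $|\Phi^{t_0}_bv|$ is bounded away from zero on the unit vectors of $O_r(\Ac)$. By (NC), the set $\{\Phi^{t_0}_bv:b\in B,\ |v|\le1\}$ is precompact. So $\psi^{t_0}O_r(\Ac)$ is precompact. Since $\Ac=\omega(U)$, it follows that
\begin{equation}\label{eq:return}
x_n\in U,\quad t_n\to\infty,\quad\psi^{t_n-t_0}x_n\in O_r(\Ac)\quad\Longrightarrow\quad d(\psi^{t_n}x_n,\Ac)\to0 .
\end{equation}
Suppose that $d(x_n,\Ac)\to0$ and that the orbit of $x_n$ first leaves $O_r(\Ac)$ at time $t_n$. Compactness and invariance of $\Ac$ force $t_n\to\infty$, which contradicts \eqref{eq:return}. So all orbits from some $O_{r'}(\Ac)$ stay in $O_r(\Ac)$. By \eqref{eq:return} again, $\Ac$ attracts $O_{r'}(\Ac)$.

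For the example, let $\Phi^te_n=e^{-(n-1)t}e_n$, $n\ge1$, on $\ell^2(\mathbb N)$. In the chart $v_1=1$, put $U_2=\{|v-e_1|<3\}$ and
\[
U_n=\{\,|v_2|^n<|v_n|<n^n,\ \ |v-e_1-v_2e_2-v_ne_n|<1\,\}\qquad(n\ge3).
\]
Let $U=\bigcup_{n\geq2}U_n$ and $J=\{\P(e_1+se_2):|s|\le1\}$.

Each $U_n$ is open, bounded in the chart, forward invariant, and attracted by $\P e_1$. The closure of $\bigcup_{t\ge1}\psi^tU_n$ lies in $U_n\cup U_2$. Indeed, for $n\geq3$ its points satisfy $e|v_2|^n\le|v_n|\le n^n/e$, with remainder $|v-e_1-v_2e_2-v_ne_n|\leq1/e$.

Now let $v^j\in\psi^{t_j}U_{n_j}$ converge in $\P X$, with $t_j\ge1$ and $n_j\to\infty$. Then $|v^j_{n_j}|=o(|v^j|)$, so
\[
|v^j_2|^{n_j}<|v^j_{n_j}|=o(2+|v_2^j|).
\]
Thus $|v^j_2|\le1$ for large $j$, and $v^j_{n_j}\to0$. The limit lies in $U_2$, and it lies in $J$ if $t_j\to\infty$. So $\omega(U)$ is a Hurley attractor contained in $J$.

Conversely, for $|s|<1$ and large $n$, the vector $e_1+sn\,e_2+n^{n-2}e_n$ lies in $U_n$. Its image at time $\log n$ is $e_1+se_2+n^{-1}e_n$. Hence $\omega(U)=J$, which is compact but not invariant. \qed

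\end{document}
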